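# Littlewood–Richardson rules for Lascoux polynomials beyond the symmetric case, and a proof of Monical's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orelowitz and Yu expanded the product of a Lascoux polynomial and a stable Grothendieck polynomial positively in Lascoux polynomials. We strengthen their theorem in two directions. First, we drop the requirement that one factor be symmetric: we give a positive set-valued tableau rule for the product of two Lascoux polynomials, valid for every pair whose Demazure crystals have a Demazure tensor product. Second, we refine the symmetric case to Lascoux atoms, proving Monical's 2016 conjecture on genomic skyline fillings.

## 1. Previous results and what is new

Fix $n$ and let $R=\mathbb Z[\beta][x_1,\dots,x_n]$. We write $\mathfrak L_\alpha$ for Lascoux polynomials, $\mathfrak A_\alpha$ for Lascoux atoms, and $\kappa_\alpha=\mathfrak L_\alpha|_{\beta=0}$ for key polynomials. An expansion is *positive* if its coefficients lie in $\mathbb N[\beta]$.

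**Products with a symmetric factor.** Buch [Bu] gave a rule for multiplying symmetric Grothendieck polynomials $G_\lambda$. Haglund, Luoto, Mason and van Willigenburg [HLMW] gave rules for a Schur polynomial times a key polynomial or a Demazure atom. Monical [Mo, Conjecture 5.4] conjectured a rule for $\mathfrak A_\gamma G_\lambda$. Orelowitz and Yu [OY] gave a positive rule for $\mathfrak L_\gamma G_z(x_1,\dots,x_n)$, where $z$ is any permutation, and noted that Monical's conjecture remained open.

**Nonsymmetric products at $\beta=0$.** A dominant monomial times a key polynomial is key positive [LLM, Jo]. Kouno [Ko] determined exactly when a tensor product of Demazure crystals is a disjoint union of Demazure crystals; see also [ADG, Se]. In that case the product of the two keys is key positive. Some hypothesis is necessary, since
$$\kappa_{010}\kappa_{101}=\kappa_{120}+\kappa_{201}+\kappa_{111}-\kappa_{210}.$$
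Hodges [Ho] showed that general products are not even atom positive.

**Nonsymmetric products in K-theory.** Setiabrata and St. Dizier [SS] conjectured that multiplication by $x_1\cdots x_k\prod_{j>k}(1+\beta x_j)$ preserves Lascoux positivity. With Yu [SSY], they have since established an inhomogeneous extension of the key positivity of $x_1\cdots x_k\kappa_\alpha$. I know [SSY] only through its abstract, so it may overlap with the one-column step, Proposition 3.3 below.

To my knowledge, the following results are new.

* **Theorem A** is a positive tableau rule for $\mathfrak L_\gamma\mathfrak L_\alpha$ in the whole of Kouno's range. Neither factor need be symmetric or a monomial. Its corollary covers ordinary Grothendieck polynomials and contains the positivity theorem of [OY] as the fully symmetric case.
* **Theorem B** is a single rule for multiplication by $G_\lambda$ in both the Lascoux basis and the atom basis.
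* **Theorem C** is Monical's conjecture.

The proof of Theorem A uses a set-valued deformation of the Pittie–Ram commutation formula [PR]. The proof of Theorem B uses the Fomin–Greene method [FG], in Buch's K-theoretic form, with box-adding operators on compositions similar to those in [BLW].

## 2. Definitions and statements

### 2.1. Standard facts

For this subsection see [Bu, Mo, BSW, SY]. Put
$$\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i\big(x_i(1+\beta x_{i+1})f\big),\qquad \hat\pi_i=\pi_i-1 .$$
We have $\pi_i^2=\pi_i$ and $\pi_i(1)=1$, and $\pi_i$ commutes with multiplication by $s_i$-invariant polynomials.

The $\pi_i$ and the $\hat\pi_i$ satisfy the braid relations, so $\pi_w$ and $\hat\pi_w$ are defined for $w=w_1\cdots w_n\in S_n$. Moreover $\pi_v\pi_w=\pi_{v*w}$, where $*$ is the Demazure product. The permutation $v*s_i$ is obtained from $v$ by putting $v_i,v_{i+1}$ in decreasing order.

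Permutations act on $\mathbb N^n$ by $(w\lambda)_{w_j}=\lambda_j$. For a partition $\lambda\in\mathbb N^n$ and any $w$,
$$\mathfrak L_{w\lambda}=\pi_w(x^\lambda).$$
If $w$ is the shortest permutation taking $\lambda$ to $w\lambda$, then $\mathfrak A_{w\lambda}=\hat\pi_w(x^\lambda)$. For all other $w$ we have $\hat\pi_w(x^\lambda)=0$. These atoms equal Monical's combinatorial atoms by [BSW].

Both families are $\mathbb Z[\beta]$-bases of $R$, and $\mathfrak L_\alpha$ is $s_i$-invariant when $\alpha_i\le\alpha_{i+1}$. Let $r_\alpha(c,j)=\#\{i\ge j:\alpha_i\ge c\}$. Write $\gamma\le\alpha$ (Bruhat order) if $\gamma$ is a rearrangement of $\alpha$ and $r_\gamma\le r_\alpha$ everywhere. Then
$$\mathfrak L_\alpha=\sum_{\gamma\le\alpha}\mathfrak A_\gamma. \tag{1}$$

A *set-valued tableau* $T$ fills a Young diagram with nonempty finite sets of positive integers so that
$$\max T(i,j)\le\min T(i,j+1),\qquad \max T(i,j)<\min T(i+1,j).$$
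Let $|T|$ be its total number of entries and $\operatorname{wt}T$ its content. Then $G_\lambda=\sum_T\beta^{|T|-|\lambda|}x^{\operatorname{wt}T}$, summed over tableaux of shape $\lambda$. For $\lambda\in\mathbb N^n$ we have $G_\lambda(x_1,\dots,x_n)=\mathfrak L_{(\lambda_n,\dots,\lambda_1)}$.

### 2.2. The product rule

Let $C$ be a one-column set-valued tableau with $k$ cells and entries in $[n]$. Its *pattern* is the word $\tau\in\{S,E,O\}^n$ defined as follows: $\tau_j=S$ if $j$ is the smallest entry of a cell, $\tau_j=E$ if $j$ is any other entry, and $\tau_j=O$ if $j$ does not occur.

Call the letters $1,\dots,k$ *small* and the letters $k+1,\dots,n$ *large*. For $w\in S_n$, define a permutation $v=w\cdot C$ by two scans.

1. Visit the positions $j$ with $\tau_j=S$ from right to left. Let $v_j$ be the smallest unused small letter among $w_j,\dots,w_n$.
2. Visit the other positions from left to right. Let $v_j$ be the largest unused large letter among $w_1,\dots,w_j$ if $\tau_j=O$, and among $w_1,\dots,w_{j-1}$ if $\tau_j=E$.

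If some choice is impossible, $w\cdot C$ is undefined. For a set-valued tableau $T$, define $w\cdot T$ by applying its columns in turn, from right to left.

Read $T$ by columns from right to left, each column from top to bottom, and each cell in decreasing order. As in Buch's rule, call $T$ *$\lambda$-ballot* if adding the content of any initial segment of this word to $\lambda$ gives a partition.

Say that $\gamma\in\mathbb N^n$ is *cut at $d$* if $\min(\gamma_1,\dots,\gamma_d)\ge\max(\gamma_{d+1},\dots,\gamma_n)$.

**Theorem A.** *Write $\alpha=w\lambda$ and $\gamma=\sigma\mu$, where $\lambda,\mu\in\mathbb N^n$ are partitions, $w$ is as long as possible, and $\sigma$ is as short as possible. Suppose that $\gamma$ is cut at every $d$ with $\alpha_d>\alpha_{d+1}$. Then*
$$\mathfrak L_\gamma\,\mathfrak L_\alpha=\sum_T\beta^{|T|-|\mu|}\,\mathfrak L_{(\sigma*(w\cdot T))(\lambda+\operatorname{wt}T)} .$$
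*The sum is over the $\lambda$-ballot set-valued tableaux $T$ of shape $\mu$, with entries in $[n]$, for which $w\cdot T$ is defined.*

The hypothesis says that $\sigma\in\langle s_i:\alpha_i\le\alpha_{i+1}\rangle$. This is Kouno's necessary and sufficient condition for crystals, in the form given in [Se].

**Corollary A′.** *Let $f\in R$ be Lascoux positive, and let $\gamma$ be cut at every $d$ with $s_df\ne f$. Then $\mathfrak L_\gamma f$ is Lascoux positive and $\mathfrak A_\gamma f$ is atom positive.*

Grothendieck polynomials $\mathfrak G_z$ are Lascoux positive [SY]. So the corollary applies to any $\mathfrak G_z\in R$, provided $\gamma$ is cut at each descent $d<n$ of $z$. The polynomial $G_z(x_1,\dots,x_n)$ is symmetric and is a positive sum of the $G_\lambda(x_1,\dots,x_n)$ [BKSTY]. For it the hypothesis on $\gamma$ is empty, and we recover the positivity theorem of [OY].

**Example.** Take $\gamma=(1,0,1)$ and $\alpha=(1,0,2)$, so that $w=312$ and $\sigma=s_2$. With cells separated by bars, the tableaux are the columns $1|2$, $1|23$, $1|3$, $12|3$ and $2|3$. They give $w\cdot T=213,\,213,\,132,\,132,\,312$ respectively. Hence
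$$\mathfrak L_{101}\mathfrak L_{102}=\mathfrak L_{203}+\beta\mathfrak L_{213}+\mathfrak L_{311}+\beta\mathfrak L_{312}+\mathfrak L_{212}.$$

### 2.3. Multiplication by $G_\lambda$

For $c\ge1$, define two partial maps on $\mathbb N^n$:

* $u_c$ adds $1$ to the last part equal to $c-1$;
* $d_c$ subtracts $1$ from the last part equal to $c$.

Each is undefined if there is no such part. A polynomial with an undefined index is $0$.

An *array* of shape $\lambda$ is a filling $Z$ by nonempty finite sets of positive integers with $\min Z(m,j)>\max Z(m,j+1)$. Let $\mathcal Z(\lambda)$ be the set of arrays that also satisfy $\min Z(m,j)\ge\max Z(m+1,j)$.

The *word* $c_1\cdots c_N$ of an array reads the rows from bottom to top, each row from left to right, and each set in increasing order. Put
$$|Z|=N,\qquad u_Z=u_{c_1}\circ\cdots\circ u_{c_N},\qquad d_Z=d_{c_N}\circ\cdots\circ d_{c_1}.$$

**Theorem B.** *For every partition $\lambda$ and every $\gamma\in\mathbb N^n$,*
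$$G_\lambda(x_1,\dots,x_n)\,\mathfrak L_\gamma=\sum_{Z\in\mathcal Z(\lambda)}\beta^{|Z|-|\lambda|}\mathfrak L_{u_Z\gamma},$$
$$G_\lambda(x_1,\dots,x_n)\,\mathfrak A_\gamma=\sum_{Z\in\mathcal Z(\lambda)}\beta^{|Z|-|\lambda|}\sum_{\delta:\ d_Z\delta=\gamma}\mathfrak A_\delta .$$

### 2.4. Monical's conjecture

Let $\gamma_p\le\delta_p$ for all $p$. The skyline diagram $\delta/\gamma$ has cells $(p,0),\dots,(p,\delta_p)$ in row $p$, with row $1$ on top. The cells $(p,k)$ with $k\le\gamma_p$ form the *basement* and carry a value $b_p$. Here $b_1>\dots>b_n$, and these values exceed all other labels.

The *triples* $(A,B,C)$ in rows $p<q$ are:

* if $\delta_p\ge\delta_q$: $A=(p,k)$, $B=(q,k)$, $C=(p,k-1)$, for $1\le k\le\delta_q$;
* if $\delta_p<\delta_q$: $A=(q,k+1)$, $B=(p,k)$, $C=(q,k)$, for $0\le k\le\delta_p$.

A triple is a *coinversion* if its values satisfy $A\le B\le C$.

A *genomic filling* gives each non-basement cell a label $i_j$, called its *gene*. The *family* of the cell is $i$. Each basement cell counts as a gene of its own, with family $b_p$. If $\lambda$ has $\ell$ nonzero parts, the filling has *content* $\lambda^*=(\lambda_\ell,\dots,\lambda_1)$ when the labels that occur are exactly the $i_j$ with $1\le i\le\ell$ and $1\le j\le\lambda_{\ell+1-i}$.

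The non-basement cells are read by columns from right to left, each column from top to bottom. The filling is *semistandard* if:

* **(G1)** no family repeats in a column, and no gene repeats in a row;
* **(G2)** families weakly decrease along rows;
* **(G3)** no triple with three distinct genes is a coinversion of families;
* **(G4)** within each family, subscripts weakly increase in reading order.

Numbering each family's genes in the opposite order would give the same count. The filling is *reverse lattice* if, for every choice of one non-basement cell from each gene, every initial segment of the chosen cells contains family $i+1$ at least as often as family $i$, for $1\le i<\ell$.

**Theorem C** (conjectured in [Mo, Conjecture 5.4])**.** *Let $a^\delta_{\gamma\lambda}$ be the number of reverse lattice, semistandard genomic fillings of $\delta/\gamma$ with content $\lambda^*$. Then*
$$G_\lambda(x_1,\dots,x_n)\,\mathfrak A_\gamma=\sum_{\delta\in\mathbb N^n}\beta^{|\delta|-|\gamma|-|\lambda|}\,a^\delta_{\gamma\lambda}\,\mathfrak A_\delta .$$

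## 3. Proof of Theorem A

We regard polynomials as multiplication operators. The identity $\partial_i(x_{i+1}g)=x_i\partial_ig-g$, together with the $s_i$-invariance of $x_i+x_{i+1}$, gives
$$x_i\pi_i=\pi_ix_{i+1}+x_i+\beta x_ix_{i+1},\qquad x_{i+1}\pi_i=\pi_ix_i-x_i-\beta x_ix_{i+1}. \tag{2}$$

Fix $k\in[n]$. The two scans make sense for any word $\tau\in\{S,E,O\}^n$. Write $w\cdot\tau$ for the result, and put $\pi_{w\cdot\tau}=0$ if it is undefined.

If $w\cdot\tau$ is defined, it has $n$ distinct letters, so $\tau$ contains exactly $k$ letters $S$. Also, no $E$ precedes the first $S$: such an $E$ in position $j$ would require $j$ large letters among $w_1,\dots,w_{j-1}$. Thus $\tau$ is the pattern of a unique column with $k$ cells.

**Lemma 3.1.** *Suppose $w_i<w_{i+1}$, and put $w'=ws_i$. Fix $\tau$ outside positions $i,i+1$. When $\tau_i\tau_{i+1}=XY$, write $[XY]=\pi_{w\cdot\tau}$ and $[XY]'=\pi_{w'\cdot\tau}$. Then:*

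* **(a)** $[OO]'=[OO]\pi_i$ *and* $[SS]'=[SS]\pi_i$.
* **(b)** *For* $X\in\{S,E\}$*, we have* $[XO]'=[XE]'=[XO]$ *and* $[OX]'=[XO]\pi_i$.
* **(c)** *The brackets $[OS]$, $[OE]$, $[ES]$ and their primed versions are fixed by right multiplication by $\pi_i$.*
* **(d)** $[EE]\pi_i=[OE]$ *and* $[ES]'+[OS]=[ES]+[SE]\pi_i$.

*Proof.* Write $a=w_i<b=w_{i+1}$. The large letters chosen at positions $<i$ and the small letters chosen at positions $>i+1$ are the same in all cases. If one of these choices fails, every bracket vanishes. Otherwise, let $P$ be the set of large letters of $w_1,\dots,w_{i-1}$ left unused by these choices. Let $Q$ be the set of small letters of $w_{i+2},\dots,w_n$ left unused.

Once a scan has passed positions $i$ and $i+1$, it chooses from a prefix or suffix containing both $a$ and $b$. These later choices depend only on the set $\{v_i,v_{i+1}\}$. So it suffices to compare the pairs $(v_i,v_{i+1})$, recalling that right multiplication by $\pi_i$ sorts the pair decreasingly. A pair with an undefined entry gives the bracket $0$.

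*Patterns with one $S$.* Let $p,p_a,p_b$ be the largest large letters of $P$, $P\cup\{a\}$, $P\cup\{b\}$ respectively. Let $q_a,q_b$ be the smallest small letters of $Q\cup\{a\}$, $Q\cup\{b\}$. Since $a<b$, the pairs are:

| | $SO$ | $SE$ | $OS$ | $ES$ |
|---|---|---|---|---|
| $w$ | $(q_a,p_b)$ | $(q_a,p_a)$ | $(p_a,q_b)$ | $(p,q_b)$ |
| $w'$ | $(q_a,p_b)$ | $(q_a,p_b)$ | $(p_b,q_a)$ | $(p,q_a)$ |

This proves (b) for $X=S$, and (c) for $OS$ and $ES$. If $a$ is large, then $q_a=q_b$, so $[ES]'=[ES]$ and $[OS]=[SE]\pi_i$. If $a$ is small, then $p_a=p$, so $[ES]'=[SE]\pi_i$ and $[OS]=[ES]$. In both cases the second identity in (d) holds.

*The remaining patterns.* Suppose $V\subseteq V'$ and $|V'\setminus V|\le1$. Choose $\max V$, and then the largest remaining element of $V'$. This succeeds exactly when $|V'|\ge2$, and it selects the two largest elements of $V'$. We apply this observation to sets of large letters.

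* The pattern $OO$ selects the two largest large letters of $P\cup\{a,b\}$. For $w'$ they come in decreasing order. Symmetrically, $SS$ selects the two smallest small letters of $Q\cup\{a,b\}$, in decreasing order for $w'$. This proves (a).
* Each of $[EO]$, $[EO]'$, $[EE]'$ selects $p$ and then the largest remaining large letter of $P\cup\{b\}$. The bracket $[OE]'$ selects the same two letters in decreasing order. This proves (b) for $X=E$.
* Both $[EE]$ and $[OE]$ select the two largest large letters of $P\cup\{a\}$, the latter in decreasing order.

The last two items also give the rest of (c) and (d). ∎

Put $m_\tau=\prod_{\tau_j=S}x_j\prod_{\tau_j=E}(\beta x_j)$.

**Proposition 3.2.** *As operators, $\;x_1\cdots x_k\,\pi_w=\sum_\tau\pi_{w\cdot\tau}\,m_\tau$.*

*Proof.* We use induction on the length of $w$. For the identity permutation, the first scan forces $\tau_1=\dots=\tau_k=S$. The second scan then forces all other letters to be $O$. The result is the identity, as required.

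Assume the formula for $w$, and let $w_i<w_{i+1}$. Multiply the formula on the right by $\pi_i$, and group the terms by the letters of $\tau$ outside positions $i,i+1$. The monomial coming from those letters commutes with $\pi_i$. Apart from that monomial, a group before multiplication equals $h_0+h_1x_i+h_2x_{i+1}+h_3x_ix_{i+1}$, where
$$h_0=[OO],\qquad h_1=[SO]+\beta[EO],\qquad h_2=[OS]+\beta[OE],$$
$$h_3=[SS]+\beta\big([SE]+[ES]\big)+\beta^2[EE].$$
By (2), its product with $\pi_i$ is
$$h_0\pi_i+(h_1+h_2\pi_i-h_2)\,x_i+h_1\pi_i\,x_{i+1}+(h_3\pi_i+\beta h_1-\beta h_2)\,x_ix_{i+1}.$$
By Lemma 3.1(a)–(c), the first three coefficients are the primed versions $h_0',h_1',h_2'$. By (c), the last coefficient is
$$[SS]\pi_i+\beta\big([SE]\pi_i+[ES]-[OS]+[SO]\big)+\beta^2\big([EE]\pi_i-[OE]+[EO]\big).$$
By (a), (b) and (d), this equals $[SS]'+\beta([ES]'+[SE]')+\beta^2[EE]'=h_3'$. This proves the formula for $ws_i$. ∎

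Call $(w,\lambda)$ *adapted* if $\lambda$ is a partition and $w_i>w_{i+1}$ whenever $\lambda_i=\lambda_{i+1}$. Equivalently, $w$ is the longest permutation taking $\lambda$ to $w\lambda$.

**Proposition 3.3.** *If $(w,\lambda)$ is adapted, then*
$$x_1\cdots x_k\,\mathfrak L_{w\lambda}=\sum_C\beta^{|C|-k}\,\mathfrak L_{(w\cdot C)(\lambda+\operatorname{wt}C)} .$$
*The sum is over the $\lambda$-ballot columns $C$ with $k$ cells for which $w\cdot C$ is defined. Each resulting pair $(w\cdot C,\lambda+\operatorname{wt}C)$ is adapted.*

*Proof.* By Proposition 3.2, the left side is $\sum_\tau\pi_{w\cdot\tau}(m_\tau x^\lambda)$. Call an index $i$ *bad* for $\tau$ if $\lambda_i=\lambda_{i+1}$ and $\tau_i\tau_{i+1}\in\{OS,SE,OE,EE\}$.

If $\tau$ has a bad index, take the largest one, $i$. In positions $i,i+1$, exchange $OS\leftrightarrow SE$ or $OE\leftrightarrow EE$. Whether $i+1$ is bad depends on $\tau_{i+1}$ only through whether $\tau_{i+1}=O$, and $\tau_{i+1}\ne O$ both before and after the exchange. So $i$ remains the largest bad index, and the exchange is an involution.

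Since $w_i>w_{i+1}$, Lemma 3.1(b) applies with our $w$ in the role of $w'$. It gives $[OX]'=[XE]'\pi_i$. Two paired terms therefore sum to
$$[XE]'\big(\pi_i(x_{i+1}g)+\beta x_ix_{i+1}g\big)$$
for some $s_i$-invariant $g$. This is zero, because (2) gives $\pi_i(x_{i+1})=-\beta x_ix_{i+1}$.

A column has no bad index exactly when, for each entry $i+1$ with $\lambda_i=\lambda_{i+1}$, the entry $i$ lies in a higher cell. This is the ballot condition, so the formula follows.

Finally, let $\nu=\lambda+\operatorname{wt}C$ and suppose $\nu_i=\nu_{i+1}$. If $\lambda_i>\lambda_{i+1}$, then $\tau_i\tau_{i+1}$ is $OS$ or $OE$. If $\lambda_i=\lambda_{i+1}$, then $w_i>w_{i+1}$ and $\tau_i\tau_{i+1}$ is $OO$, $SS$ or $ES$. In every case $w\cdot C$ has a descent at $i$, by Lemma 3.1(a) and (c). ∎

*Proof of Theorem A.* The monomial $x^\mu$ is the product of $x_1\cdots x_k$ over the column lengths $k$ of $\mu$. Apply Proposition 3.3 once for each column, from right to left. This gives a sum over sequences of columns. We claim that each sequence that occurs is a set-valued tableau.

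Suppose a column $C$ with $k$ cells has just produced $v$. Suppose the next column $C'$ has $k'\ge k$ cells and $v\cdot C'$ is defined. Fix $r\le k$, and let $j$ be the largest entry in the $r$-th cell of $C'$.

* If $j$ has type $S$, the first scan takes $k'-r+1$ letters $\le k'$ from $v_j,\dots,v_n$.
* If $j$ has type $E$, the second scan takes $j-r$ letters $>k'$ from $v_1,\dots,v_{j-1}$.

In both cases, at most $r-1$ of $v_1,\dots,v_{j-1}$ are $\le k'$. But $v$ has letters $\le k$ at the $r$ positions given by the minima of the first $r$ cells of $C$. Hence the minimum of the $r$-th cell of $C$ is at least $j$. This proves the claim.

Consequently, with no hypothesis on $\alpha$,
$$x^\mu\mathfrak L_\alpha=\sum_T\beta^{|T|-|\mu|}\,\pi_{w\cdot T}\big(x^{\lambda+\operatorname{wt}T}\big), \tag{3}$$
where $T$ ranges as in the theorem.

Under the hypothesis of the theorem, every $s_i$ in a reduced word for $\sigma$ fixes $\mathfrak L_\alpha$. So $\mathfrak L_\gamma\mathfrak L_\alpha=\pi_\sigma(x^\mu\mathfrak L_\alpha)$, just as in the case $\beta=0$ [Ko, Se]. Applying $\pi_\sigma$ to (3) finishes the proof. ∎

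*Proof of Corollary A′.* In the same way, $\mathfrak L_\gamma f=\pi_\sigma(x^\mu f)$ and $\mathfrak A_\gamma f=\hat\pi_\sigma(x^\mu f)$. By (3), $x^\mu f$ is a positive combination of terms $\pi_v(x^\nu)$ with $\nu$ a partition. The first assertion follows.

For the second, note that $\hat\pi_z\pi_i$ equals $\hat\pi_z+\hat\pi_{zs_i}$ if $z_i<z_{i+1}$, and equals $0$ otherwise. Hence $\hat\pi_\sigma\pi_v$ is a nonnegative sum of operators $\hat\pi_z$. Each $\hat\pi_z(x^\nu)$ is an atom or zero. ∎

## 4. Proof of Theorem B

### 4.1. Results of Buch

The *local plactic algebra* $\mathcal P_M$ is generated over $\mathbb Z[\beta]$ by $y_1,\dots,y_M$, with relations
$$y_cy_e=y_ey_c\ \ (|c-e|\ge2),\qquad y_cy_{c+1}y_c=y_{c+1}y_cy_c,\qquad y_{c+1}y_cy_{c+1}=y_{c+1}y_{c+1}y_c. \tag{4}$$
For a set-valued tableau $T$, form the monomial $y^T$ by reading the columns from left to right, each column from bottom to top, and each cell in increasing order.

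We use the following results of [Bu]. They are stated there for $\beta=-1$, and homogeneity restores $\beta$.

* **(B1)** The module $\Gamma=\bigoplus_\lambda\mathbb Z[\beta]G_\lambda$ is a ring. Conjugation $G_\lambda\mapsto G_{\lambda'}$ is a ring automorphism.
* **(B2)** (The noncommutative Pieri rule, [Bu, §§4–5].) Define a $\mathbb Z[\beta]$-linear map $\Phi:\Gamma\to\mathcal P_M$ by $\Phi(G_\lambda)=\sum_T\beta^{|T|-|\lambda|}y^T$, summed over tableaux of shape $\lambda$ with entries in $[M]$. Then $\Phi(G_{1^k}G_\lambda)=\Phi(G_{1^k})\Phi(G_\lambda)$ for all $k$ and $\lambda$.

Let $\Gamma_0$ be the $\mathbb Z[\beta]$-subalgebra generated by the $G_{1^k}$. The quotient $\Gamma/\beta\Gamma$ is the ring of symmetric functions, and $G_{1^k}$ maps to $e_k$. Hence
$$\Gamma=\Gamma_0+\beta^N\Gamma\quad\text{for every }N. \tag{5}$$
The algebra $\mathcal P_M$ is a monoid algebra, so it is free over $\mathbb Z[\beta]$. Thus (B2) and (5) show that $\Phi$ is a ring homomorphism.

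### 4.2. The Lascoux expansion

Define $\mathbb Z[\beta]$-linear operators on $R$ by $U_c\mathfrak L_\alpha=\mathfrak L_{u_c\alpha}$.

**Lemma 4.1.** *The operators $U_c$ satisfy the relations (4).*

*Proof.* If $|c-e|\ge2$, the maps $u_c$ and $u_e$ involve disjoint sets of values, so they commute. Let $X$ and $Y$ be the sets of positions where $\alpha$ equals $c-1$ and $c$ respectively.

Both $u_cu_{c+1}u_c$ and $u_{c+1}u_cu_c$ are defined exactly when $|X|\ge2$. Both add $1$ at the two largest positions of $X$, and a further $1$ at $\max(X\cup Y)$.

Both $u_{c+1}u_cu_{c+1}$ and $u_{c+1}u_{c+1}u_c$ are defined exactly when $X$ and $Y$ are nonempty. Both add $1$ at $\max X$, and a further $1$ at each of the two largest positions of $Y\cup\{\max X\}$. ∎

The map $y_c\mapsto y_{M+1-c}$ extends to an anti-automorphism of $\mathcal P_M$. Compose conjugation, then $\Phi$, then this anti-automorphism, and then $y_c\mapsto U_c$. Since $\Gamma$ is commutative, the composite is a ring homomorphism $\Gamma\to\operatorname{End}_{\mathbb Z[\beta]}R$.

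Transposing and replacing each entry $c$ by $M+1-c$ identifies tableaux of shape $\lambda'$ with elements of $\mathcal Z(\lambda)$, both with entries in $[M]$. This operation reverses and complements the reading word. So the homomorphism sends $G_\lambda$ to $\sum_Z\beta^{|Z|-|\lambda|}U_{c_1}\cdots U_{c_N}$, summed over $Z\in\mathcal Z(\lambda)$ with entries at most $M$.

The operators coming from one cell of $Z$ act in decreasing order of index, so together they raise the largest part by at most $1$. Hence only finitely many $Z\in\mathcal Z(\lambda)$ act nontrivially on a given $\mathfrak L_\gamma$. Letting $M\to\infty$, we obtain a ring homomorphism $\Psi$ with
$$\Psi(G_\lambda)\,\mathfrak L_\gamma=\sum_{Z\in\mathcal Z(\lambda)}\beta^{|Z|-|\lambda|}\mathfrak L_{u_Z\gamma}.$$

We must show that $\Psi(g)$ is multiplication by $g(x_1,\dots,x_n)$. By (5), it suffices to check this for $g=G_{1^k}$.

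Let $t$ be a new variable. Put $\theta(0)=1$ and $\theta(a)=(t+\beta)t^{a-1}$ for $a\ge1$, and set $\mathcal E=\sum_{a\ge0}\theta(a)G_{1^a}$.

A set-valued column is a strictly increasing word cut into cells. Each gap contributes $t$ if it is cut and $\beta$ if it is not. Therefore
$$\mathcal E=\prod_j\big(1+(t+\beta)x_j\big). \tag{6}$$
An element of $\mathcal Z(1^k)$ is a weakly increasing word cut into cells, with a cut forced between equal letters. Therefore
$$\Psi(\mathcal E)=\sum_{a_1,a_2,\dots\ge0}\ \prod_c\theta(a_c)\cdot U_1^{a_1}U_2^{a_2}\cdots , \tag{7}$$
where only finitely many $a_c$ are nonzero in each term.

Write $\gamma=w\rho$ with $(w,\rho)$ adapted, and let $I_c=\{j:\rho_j=c-1\}$. By symmetry and (6),
$$\mathcal E(x_1,\dots,x_n)\,\mathfrak L_\gamma=\sum_{a_1,a_2,\dots}\ \prod_c\theta(a_c)\cdot\pi_w\Big(x^\rho\prod_cG_{1^{a_c}}(x_j:j\in I_c)\Big). \tag{8}$$
A term vanishes unless $a_c\le|I_c|$ for all $c$. In that case, let $\nu$ be the partition obtained from $\rho$ by adding $1$ at the first $a_c$ positions of each $I_c$. Let $w_\rho$ be the longest element of the stabilizer of $\rho$. The polynomial in parentheses is $\pi_{w_\rho}(x^\nu)$. Since $\pi_w\pi_{w_\rho}=\pi_w$, applying $\pi_w$ gives $\mathfrak L_{w\nu}$.

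The permutation $w$ decreases on each $I_c$. So $w\nu$ is obtained from $\gamma$ by raising, for every $c$, the last $a_c$ of the parts originally equal to $c-1$. This is exactly the effect of $U_1^{a_1}U_2^{a_2}\cdots$, in which the largest index acts first. That operator also gives zero when some $a_c>|I_c|$.

Thus (8) equals $\Psi(\mathcal E)\mathfrak L_\gamma$. The $\theta(a)$ are linearly independent, so $\Psi(G_{1^k})$ is multiplication by $G_{1^k}(x_1,\dots,x_n)$ for every $k$. This proves the first formula of Theorem B.

### 4.3. The atom expansion

The second formula follows from the first and the next lemma.

**Lemma 4.2.** $\;U_c\mathfrak A_\gamma=\sum_{\delta:\ d_c\delta=\gamma}\mathfrak A_\delta$.

*Proof.* By (1), it suffices to prove
$$\delta\le u_c\alpha\iff d_c\delta\le\alpha,$$
where a statement involving an undefined composition is false. Clearly $\delta$ is a rearrangement of $u_c\alpha$ exactly when $d_c\delta$ is a rearrangement of $\alpha$. Assume that this is so.

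The maps $u_c$ and $d_c$ change $r(e,j)$ only for $e=c$, and
$$r_{u_c\alpha}(c,j)=\min\{r_\alpha(c,j)+1,\ r_\alpha(c-1,j)\},$$
$$r_{d_c\delta}(c,j)=\max\{r_\delta(c,j)-1,\ r_\delta(c+1,j)\}.$$
Both statements therefore require $r_\delta(e,j)\le r_\alpha(e,j)$ for all $e\ne c$ and all $j$. Since $r$ is weakly decreasing in $e$, these inequalities imply
$$r_\delta(c,j)\le r_\alpha(c-1,j)\quad\text{and}\quad r_\delta(c+1,j)\le r_\alpha(c,j).$$
What remains of either statement is the same condition, namely $r_\delta(c,j)\le r_\alpha(c,j)+1$ for all $j$. ∎

## 5. Proof of Theorem C

By Theorem B, we must show that
$$a^\delta_{\gamma\lambda}=\#\{Z\in\mathcal Z(\lambda):d_Z\delta=\gamma\}. \tag{9}$$

Let $N=|\delta|-|\gamma|$, and take the basement values larger than $N$. A *numbering* $H$ labels the non-basement cells bijectively by $1,\dots,N$ and keeps the basement values. Put $H(p,k)=0$ for $k>\delta_p$.

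**Lemma 5.1.** *Let $H$ be a numbering with weakly decreasing rows, and let $c_t$ be the column containing $t$. The following are equivalent.*

1. *No triple is a coinversion.*
2. *There are no rows $p<q$ and cell $(p,k)$ with $H(q,k+1)<H(p,k)<H(q,k)$.*
3. *Deleting the cells numbered $1,2,\dots,N$ in turn performs the maps $d_{c_1},d_{c_2},\dots,d_{c_N}$ on the row lengths.*

*Proof.* Since rows decrease, each deleted cell is the last cell of its row. When $(p,k)$ is deleted, a lower row $q$ has length $k$ exactly when the inequalities in (2) hold. Those inequalities never hold for a basement cell $(p,k)$. Hence (2) and (3) are equivalent.

To compare (1) and (2), fix $p<q$ and write $f_k=H(p,k)$ and $g_k=H(q,k)$. Cells in different rows have different values. If $\delta_p<\delta_q$, conditions (1) and (2) for these two rows are identical.

If $\delta_p\ge\delta_q$, we show that both conditions are equivalent to having $f_k>g_k$ for all $k\le\delta_q$. This property clearly implies both. Suppose it fails.

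* At the smallest failing $k$ we have $k\ge1$ and $f_k<g_k\le g_{k-1}<f_{k-1}$. This violates (1).
* At the largest failing $k$, either $g_{k+1}=0$ or $g_{k+1}<f_{k+1}\le f_k$. This violates (2). ∎

**Standardization.** Let $F$ be a genomic filling of content $\lambda^*$ that satisfies (G4) and has no family repeated in a column. Let $Z(m,j)$ be the set of columns containing the gene $(\ell+1-m)_j$. Then $Z$ is an array of shape $\lambda$.

Number the non-basement cells in increasing order of family, then of subscript, then of column. This gives a numbering $H$ whose column sequence $c_1\cdots c_N$ is the word of $Z$. The map $F\mapsto(Z,H)$ is a bijection onto the pairs consisting of an array of shape $\lambda$ and a numbering with that column sequence. To invert it, give the cell numbered $t$ the gene corresponding to the cell of $Z$ that supplies the $t$-th letter of the word.

In $H$, cells of different families compare as their families do. Moreover:

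> $(*)$ Of two non-basement cells in the same family, the one on the right has the smaller number exactly when their genes differ.

Thus (G2) and the row condition in (G1) hold together exactly when the rows of $H$ weakly decrease. Assume that they do.

In a triple $(A,B,C)$, the cells $A$ and $C$ share a row, so their genes differ. The families of $A$ and $B$ can agree only if $A$ is to the right of $B$. The families of $B$ and $C$ can agree only if $B$ is to the right of $C$. By $(*)$, we therefore have $H(A)<H(B)<H(C)$ exactly when the three genes are distinct and the families form a coinversion. So (G3) is equivalent to condition (1) of Lemma 5.1.

Condition (3) of that lemma determines $H$ from $Z$. Hence $F\mapsto Z$ is a bijection from the semistandard genomic fillings of $\delta/\gamma$ with content $\lambda^*$ onto the arrays $Z$ of shape $\lambda$ with $d_Z\delta=\gamma$.

**The lattice condition.** It remains to show that such an $F$ is reverse lattice exactly when $Z\in\mathcal Z(\lambda)$. By (G4), the reverse lattice condition says:

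> $(**)$ For every gene $i_j$ with $i<\ell$, every cell of $(i+1)_j$ is read before every cell of $i_j$.

This implies $\min Z(m,j)\ge\max Z(m+1,j)$, so $Z\in\mathcal Z(\lambda)$.

Conversely, let $Z\in\mathcal Z(\lambda)$, and suppose $(**)$ fails for $i_j$ with $j$ minimal. Then $i_j$ occupies a cell $(p,k)$ and $(i+1)_j$ occupies a cell $(q,k)$ with $p<q$. Here $k$ is the rightmost column containing $i_j$.

By Lemma 5.1(2) and the decrease of rows,
$$H(p,k)<H(q,k+1)<H(q,k).$$
So $(q,k+1)$ is a cell of family $i$ or $i+1$. If its family were $i$, its subscript would be less than $j$, and its number would be less than $H(p,k)$. So its family is $i+1$. By (G1) and (G4), its gene is $(i+1)_{j-1}$.

The gene $i_{j-1}$ lies strictly to the right of column $k$. Since $Z\in\mathcal Z(\lambda)$, it also lies weakly to the left of column $k+1$. Hence it occupies a cell $(p',k+1)$. By the minimality of $j$, we have $p'>q>p$.

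By (G1) and (G2), the cell $(p',k)$ has family greater than $i$. Therefore
$$H(p',k+1)<H(p,k)<H(p',k),$$
which contradicts Lemma 5.1(2). This proves (9), and with it Theorem C. ∎

**Example.** Let $\gamma=(1,0,2)$, $\lambda=(2,1)$ and $\delta=(3,1,4)$. The arrays counted in (9), written as $\big(Z(1,1),Z(1,2);Z(2,1)\big)$, are
$$\big(\{4\},\{1,2,3\};\{3\}\big)\quad\text{and}\quad\big(\{4\},\{2,3\};\{1,3\}\big).$$
So $a^\delta_{\gamma\lambda}=2$, in agreement with [Mo, Example 5.5].
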